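# Wronskians and the subalgebras of the one-sided Witt algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bell–Buzaglo classification of infinite-dimensional Lie subalgebras of $\operatorname{Der}k[t]$. Such a subalgebra is stable under multiplication by the Wronskian of any three of its elements. It is therefore a module over a nontrivial subring of $k[t]$, and the classification follows from Lüroth's theorem. The same computation shows in a few lines that its enveloping algebra is not noetherian. Both arguments extend to all smooth affine curves.

## 1. Introduction

Let $k$ be a field of characteristic zero and let $\mathbb W_n=\operatorname{Der}k[x_1,\dots,x_n]$. We identify the vector field $a\,\frac{d}{dt}$ with its coefficient $a$. Thus $\mathbb W_1$ is the space $k[t]$ with the bracket
$$[a,b]=ab'-a'b .$$
For nonconstant $f\in k[t]$, put
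$$L(f)=\{a\in k[t] : af'\in k[f]\}.$$
This is the Lie algebra $\mathbb W_1\cap \operatorname{Der}k[f]$ of vector fields that preserve $k[f]$.

**Theorem 1** (Bell–Buzaglo). *Let $L$ be an infinite-dimensional Lie subalgebra of $\mathbb W_1$. There are $f\in k[t]\setminus k$ and $g\in k[t]\setminus\{0\}$ such that $f'g\in k[f]$ and*
$$k[f]\,g\ \subseteq\ L\ \subseteq\ L(f).$$
*In particular, $L$ has finite codimension in $L(f)$.*

*Moreover, if $g$ is chosen of least degree, then every other such pair has the form $(\alpha f+\beta,\ qg)$ with $\alpha\in k^\times$, $\beta\in k$ and $q\in k[f]$. So the pair is unique if we also require that $f$ and $g$ be monic and $f(0)=0$.*

### Previous work

Theorem 1 was conjectured by Buzaglo [Bu, Conjecture 5.1] and proved in [BB, Theorem 2.8] (Theorems 0.1 and 1.8 of the arXiv version). That proof has five ingredients:

1. Buzaglo's theorem that $L\subseteq L(f)$, where $f$ generates the field of ratios of $L$ [Bu, Theorem 5.3];
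2. a lemma on the set of degrees occurring in $L$ [Bu, Lemma 4.7];
3. a change of variable in $k((t^{-1}))$, constructed by Hensel's method;
4. two long computations of lower-order coefficients of iterated brackets;
5. the Petukhov–Sierra description of subalgebras of finite codimension [PS, Proposition 3.2.7].

Buzaglo and Ingalls [BI] recently extended the finite-codimension statement to all smooth affine curves. They reuse the local argument of [BB] and add an induction on the number of points at infinity. I know of no other proof of Theorem 1.

### What is new

The contribution of this paper is the proof in Section 2. It uses none of the five ingredients and quotes nothing deeper than Gauss's lemma. Both inclusions come directly from the ring
$$A=\{p\in k[t] : pL\subseteq L\}.$$

The operator that produces elements of $A$ is known. Razmyslov [Ra] used the alternating sums $\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\operatorname{ad}a_{\sigma(1)}\operatorname{ad}a_{\sigma(2)}\operatorname{ad}a_{\sigma(3)}$ to study Lie algebras satisfying the standard identity of degree five. He showed that they generate a commutative ring on which the Lie algebra acts by derivations; see also [PR, §2]. The new observation is that this construction reduces Theorem 1 to a classical fact about subrings of $k[t]$.

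Sections 3 and 4 are not needed for Theorem 1. They give short proofs of the remaining principal results of [BB] and of the main theorem of [BI]. The results of Petukhov–Sierra and Sierra–Walton on $\mathbb W_1$, which [BB] uses as inputs, come out as consequences.

## 2. Proof of Theorem 1

Write
$$w(a,b,c)=\det\begin{pmatrix}a&b&c\\ a'&b'&c'\\ a''&b''&c''\end{pmatrix}.$$

**Lemma 2.** *For all $a,b,c,x\in k[t]$,*
$$[a,[[b,c],x]]+[b,[[c,a],x]]+[c,[[a,b],x]]=-2\,w(a,b,c)\,x .$$

*Proof.* Put $m=[b,c]$ and $w=w(a,b,c)$, and let $\sum$ denote the sum over the cyclic permutations of $(a,b,c)$. The cofactors of the last row of the determinant are $[b,c]$, $[c,a]$ and $[a,b]$. This gives the first line below, and the second follows by differentiation:
$$
\begin{aligned}
&\textstyle\sum am=0, &&\textstyle\sum a'm=0, &&\textstyle\sum a''m=w,\\
&\textstyle\sum am'=0, &&\textstyle\sum a'm'=-w, &&\textstyle\sum am''=w.
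\end{aligned}
\tag{1}
$$
Now take the cyclic sum of $[a,[m,x]]=am\,x''-a'm\,x'+(a'm'-am'')\,x$. ∎

The second lemma is the classical polynomial form of Lüroth's theorem. We include a standard proof for completeness.

**Lemma 3.**

(a) *If $f\in k[t]$ has degree $d\ge1$, then $[k(t):k(f)]=d$ and $k[t]\cap k(f)=k[f]$.*

(b) *If $A$ is a ring with $k\subsetneq A\subseteq k[t]$, then there are $f\in k[t]\setminus k$ and $s\in A\setminus\{0\}$ with $\operatorname{Frac}A=k(f)$ and $s\,k[f]\subseteq A$.*

*Proof.* (a) Every degree occurs exactly once among the polynomials $f^it^j$ with $i\ge 0$ and $0\le j<d$. So $1,t,\dots,t^{d-1}$ is a basis of $k[t]$ over $k[f]$, and hence of $k(t)$ over $k(f)$. Both claims follow.

(b) Let $F=\operatorname{Frac}A$, and choose a monic $p\in A$ of degree $n\geq1$. The minimal polynomial $\mu(X)$ of $t$ over $F$ divides $p(X)-p(t)$. By Gauss's lemma, $\mu$ lies in $k[t,X]$ and divides $p(X)-p(t)$ in that ring.

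Let $d$ be the total degree of $\mu$. The top homogeneous part of $\mu$ divides $X^n-t^n$, so it involves both $X^d$ and $t^d$. Hence $[k(t):F]=d$, and $f=\mu(0)\in F$ is a polynomial in $t$ of degree $d$. By (a), $F=k(f)$ and $p\in k[f]$.

Since $p$ is a nonconstant polynomial in $f$, finitely many powers of $f$ generate $k[f]$ as a $k[p]$-module. They lie in $\operatorname{Frac}A$, and we take $s\in A$ to be a common denominator. ∎

**Proof of Theorem 1.** Let $A=\{p\in k[t]: pL\subseteq L\}$. This is a ring containing $k$.

*Step 1: $A\ne k$.* By Lemma 2, $A$ contains $w(a,b,c)$ for all $a,b,c\in L$. If $a,b,c$ are monic of degrees $i<j<l$, then Vandermonde's formula shows that $w(a,b,c)$ has leading term
$$(j-i)(l-i)(l-j)\,t^{\,i+j+l-3}.$$
Since $L$ is infinite-dimensional, these Wronskians have unbounded degree. Let $f$ and $s$ be given by Lemma 3(b).

*Step 2: the upper inclusion.* Let $a\in L$. For $p\in A$ and $x\in L$ we have
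$$ap'x=[a,px]-p[a,x], \tag{2}$$
and the right side lies in $L$. So $ap'\in A$. Thus the derivation $a\frac{d}{dt}$ preserves $A$, and therefore preserves $\operatorname{Frac}A=k(f)$. Hence $af'\in k[t]\cap k(f)=k[f]$. This proves $L\subseteq L(f)$.

*Step 3: the lower inclusion.* For any nonzero $a\in L$ we have $k[f]\,sa\subseteq Aa\subseteq L$. So
$$M=\{x\in L: k[f]\,x\subseteq L\},$$
the largest $k[f]$-module contained in $L$, is nonzero. Multiplication by $f'$ identifies $M$ and $L(f)$ with nonzero ideals of $k[f]$. Such ideals are principal and of finite codimension. Thus $M=k[f]\,g$ for some $g\neq0$ with $f'g\in k[f]$, and $M$ and $L$ have finite codimension in $L(f)$.

*Step 4: uniqueness.* Suppose also that $k[\tilde f]\,\tilde g\subseteq L\subseteq L(\tilde f)$ with $\tilde g\ne0$. Then $\tilde f=(\tilde f\tilde g)/\tilde g$ is a ratio of two elements of $L(f)$, so $\tilde f\in k[t]\cap k(f)=k[f]$. By symmetry $f\in k[\tilde f]$. Hence $\tilde f=\alpha f+\beta$ with $\alpha\neq0$, and then $\tilde g\in M=k[f]\,g$. In particular, the choices of $\tilde g$ of least degree are the nonzero scalar multiples of $g$. ∎

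Step 3 also shows that $L(f)=k[f]\,g_f$, where $g_f$ is the monic element of $L(f)$ of least degree. This is the other description of $L(f)$ used in [BB].

## 3. The other results of Bell and Buzaglo

### 3.1. Finite codimension and simplicity

Part (a) below is due to Petukhov and Sierra [PS]. Part (b) is from [BB], and its last assertion was first proved by Du [Du].

**Corollary 4.** *Let $L\subseteq\mathbb W_1$ be an infinite-dimensional subalgebra.*

(a) *If $L$ has finite codimension, then $r^N\mathbb W_1\subseteq L\subseteq r\mathbb W_1$ for some nonzero $r\in k[t]$ and some $N$.*

(b) *If $L$ is simple, then $L=\mathbb W_1$. Hence every nonzero endomorphism of $\mathbb W_1$ is an automorphism.*

*Proof.* Keep the notation above. Apply the identity (2) with $a\in L$, $x\in M$ and $p\in k[f]$. Since $ap'\in k[f]$, it gives $p[a,x]\in L$. So $M$ is a Lie ideal of $L$.

(a) All degrees occurring in $L(f)$ are congruent to $1$ modulo $\deg f$. So $\deg f=1$ and $M=g\mathbb W_1$. For $a\in L$, the polynomial $g$ divides $[a,g]$ and hence $ag'$. Thus the squarefree part $r=g/\gcd(g,g')$ of $g$ divides $a$. Also $g$ divides a power of $r$.

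(b) Simplicity gives $L=M$. Put $h=f'g\in k[f]$. For $a\in M$ we have $ah'\in h\,k[f]$, so $hM$ is a nonzero ideal of $M$ by (2). Hence $hM=M$, and $f'g$ is constant. So $\deg f=1$, $g\in k^\times$ and $L=\mathbb W_1$. Finally, $\mathbb W_1$ is simple, so a nonzero endomorphism is injective and has simple, infinite-dimensional image. ∎

### 3.2. Enveloping algebras

The antipode identifies $U(L)$ with its opposite ring, so left and right noetherianity are equivalent. Sierra and Walton [SW1] proved that $U(\mathbb W_1)$ is not noetherian. In [BB], the next theorem is deduced from their result, Theorem 1 and [Bu, Proposition 2.1]. We need only (1) and the degree computation in Step 1. For the positive Witt algebra, the ideal $I$ used below was shown not to be finitely generated in [SW2, Theorem 3.3].

**Theorem 5.** *If $L\subseteq \mathbb W_1$ is an infinite-dimensional subalgebra, then $U(L)$ is not noetherian.*

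*Proof.* Let $L$ act on $E=ke\oplus k[t]$, where $e$ is a new basis vector, by
$$a\cdot e=a',\qquad a\cdot y=ay'\quad (y\in k[t]).$$
This is a representation because $[a,b]'=ab''-ba''$. Let $I\subseteq U(L)$ be the annihilator of the submodule $k[t]$. If $u_1,\dots,u_r$ generate $I$ as a right ideal, then
$$I\cdot e\subseteq\sum_i u_i\cdot E=\sum_i k\,(u_i\cdot e)$$
is finite-dimensional.

For $a,b,c\in L$, consider the element $S=a\cdot[b,c]+b\cdot[c,a]+c\cdot[a,b]$, with products taken in $U(L)$. By (1),
$$S\cdot y=\textstyle\sum (am\,y''+am'\,y')=0,\qquad S\cdot e=\sum am''=w(a,b,c).$$
So $I\cdot e$ contains all these Wronskians. They have unbounded degree, which is a contradiction. ∎

Bell and Buzaglo prove the next theorem when $\operatorname{GKdim}L=n$. The filtration, the bracket with $v$ and the extension of scalars below are their ideas. A growth count replaces their specialisation argument.

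**Theorem 6.** *If $L\subseteq\mathbb W_n$ is a subalgebra with $\operatorname{GKdim}L>n-1$, then $U(L)$ is not noetherian.*

*Proof.* By Theorem 5 we may assume $n\ge2$. Let $\gamma(N)$ be the dimension of the space of elements of $L$ whose coefficients have degree at most $N$. A bracket of at most $N$ elements of degree at most $c$ has degree at most $cN$. So the hypothesis implies that $\gamma(N)$ is not $O(N^{n-1})$.

Suppose that $U(L)$ is noetherian. Let $K=k(\tau)$, with $\tau$ an indeterminate, and put
$$\widetilde L=K\otimes_k L\ \subseteq\ W=K\otimes_k\mathbb W_n .$$
Then $U_K(\widetilde L)$ is noetherian, being a localisation of $U(L)[\tau]$. Noetherianity of enveloping algebras passes to quotients, and it passes to Lie subalgebras by Poincaré–Birkhoff–Witt freeness. Hence every abelian subquotient of $\widetilde L$ is finite-dimensional over $K$.

Fix $i$, and put $y=x_i-\tau$ and $L_j=\widetilde L\cap y^jW$. For $j\ge2$ we have $[L_j,L_j]\subseteq L_{2j-1}\subseteq L_{j+1}$, so $L_j/L_{j+1}$ is finite-dimensional.

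The fields of degree at most $N$ have an image of dimension $O(N^{n-1})$ in $W/y^3W$. So $L_3\neq0$. Choose $v=y^jv_0\in\widetilde L$ with $j\ge3$ and $v_0\in W\setminus yW$. For $u\in\widetilde L$,
$$[u,v]=j\,y^{j-1}u(x_i)\,v_0+y^j[u,v_0].$$
Thus the $K$-linear map $\widetilde L\to L_{j-1}/L_j$ given by $u\mapsto[u,v]$ has kernel $\{u: y\text{ divides }u(x_i)\}$. Its target is finite-dimensional. So the polynomials $u(x_i)|_{x_i=\tau}$, for $u\in L$, span a finite-dimensional $K$-space.

For $u\in L$, this substitution merely renames $x_i$ as $\tau$. Hence the degree of $u(x_i)$ in the variables other than $x_i$ is bounded independently of $u\in L$. This holds for every $i$, so $\gamma(N)=O(N)$. Since $n\geq2$, this is a contradiction. ∎

## 4. Arbitrary curves

Here $k$ is algebraically closed, as in [BI]. In place of Lemma 3 we use basic facts about curves and Seidenberg's theorem [Se]: *a derivation of a noetherian domain containing $\mathbb Q$, extended to the fraction field, preserves the integral closure of the domain.*

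**Theorem 7** (Buzaglo–Ingalls). *Let $L$ be an infinite-dimensional Lie algebra of regular vector fields on a smooth irreducible affine curve $C$. Then $L$ embeds with finite codimension in the Lie algebra of vector fields on a smooth affine curve $D$. Moreover, $U(L)$ is not noetherian.*

*Proof.* Choose a nonconstant $t\in k(C)$ and identify $a\frac d{dt}$ with $a\in k(C)$. Lemma 2, (1) and (2) remain valid in $k(C)$.

A Wronskian vanishes exactly when its arguments are linearly dependent over $k$. So for independent $a,b\in L$, the map $c\mapsto w(a,b,c)$ on $L$ has a two-dimensional kernel, and hence an infinite-dimensional image. The proof of Theorem 5, with $k(C)$ in place of $k[t]$, now shows that $U(L)$ is not noetherian.

Let $A=\{p\in k(C): pL\subseteq L\}$. As before, $A\neq k$ and $L$ preserves $A$. Fix a nonzero $a\in L$. If $p\in A$, then the vector field $p^Na\frac{d}{dt}$ is regular on $C$ for every $N$, so $p$ is regular on $C$.

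Let $Y$ be the smooth projective curve with function field $F=\operatorname{Frac}A$. Let $D\subseteq Y$ be the set of points at which all elements of $A$ are regular. It contains the image of $C$, so it is cofinite. It is not all of $Y$, since $A\ne k$. Hence $D$ is a smooth affine curve.

The coordinate ring $B$ of $D$ is the intersection of the valuation rings of $F$ containing $A$. So $B$ is the integral closure of $A$. Being a finitely generated algebra, it is a finite $A$-module. Therefore $sB\subseteq A$ for some nonzero $s\in A$, and $A$ is noetherian by the Artin–Tate lemma.

By Seidenberg's theorem, $L$ preserves $B$. The restriction map $L\to\operatorname{Der}B$ is injective because $k(C)/F$ is separable algebraic. Its image contains $B\,sa$. This is a nonzero submodule of the rank-one projective $B$-module $\operatorname{Der}B$, so it has finite codimension. ∎

## References

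[BB] J. Bell and L. Buzaglo, *Maximal dimensional subalgebras of general Cartan-type Lie algebras*, Bull. Lond. Math. Soc. 57 (2025), 605–624; arXiv:2311.06001.

[Bu] L. Buzaglo, *Enveloping algebras of Krichever–Novikov algebras are not noetherian*, Algebr. Represent. Theory 26 (2023).

[BI] L. Buzaglo and C. Ingalls, *Lie subalgebras of vector fields on curves*, arXiv:2606.21748 (2026).

[Du] H. Du, *Endomorphisms of Lie algebra $F[t]\,d/dt$*, J. Syst. Sci. Complex. 17 (2004).

[PS] A. V. Petukhov and S. J. Sierra, *The Poisson spectrum of the symmetric algebra of the Virasoro algebra*, Compos. Math. 159 (2023).

[PR] G. A. Pogudin and Yu. P. Razmyslov, *Prime Lie algebras satisfying the standard Lie identity of degree 5*, J. Algebra 468 (2016); arXiv:1507.06675.

[Ra] Yu. P. Razmyslov, *Simple Lie algebras satisfying the standard Lie identity of degree 5*, Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).

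[Se] A. Seidenberg, *Derivations and integral closure*, Pacific J. Math. 16 (1966), 167–173.

[SW1] S. J. Sierra and C. Walton, *The universal enveloping algebra of the Witt algebra is not noetherian*, Adv. Math. 262 (2014), 239–260.

[SW2] S. J. Sierra and C. Walton, *Maps from the enveloping algebra of the positive Witt algebra to regular algebras*, Pacific J. Math. 284 (2016); arXiv:1508.05294.
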